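# Residues and World-Sheet Instantons Beyond the Ambient Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The residue theorem of Beasley and Witten makes world-sheet instantons cancel in the heterotic superpotential $W$ when the gauge bundle and the Kähler class descend from an ambient space. It does not control $W$ along the massless fields that fail to descend. For the sum over lines, we prove that the cancellation extends to these bundle and Kähler fields. Under a mild positivity condition, every coupling must contain at least $n$ of them, where $n$ is one more than the degree of a defining equation on a line. On the quintic, $n=6$. The result covers half-linear models and positive monads, and it gives exact vanishing for a class of extension bundles outside both. The bound is sharp: on the tetraquadric, where $n=3$, we find anomaly-free polystable bundles whose instanton sum is a nonzero cubic, which we compute. We also find anomaly-free point-like instantons on the general quintic for which the 2875 lines do not cancel.

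## 1. Introduction

A heterotic compactification on a Calabi-Yau threefold $X$ with gauge bundle $E$ can be destabilized by world-sheet instantons [2]. An isolated rational curve $C$ contributes to the superpotential the term [5]

$$
w_C=\exp\Big(-\frac{\mathrm{Area}(C)}{2\pi\alpha'}+i\int_C B\Big)\,
\frac{\mathrm{Pfaff}\,\bar\partial_{E|_C(-1)}}{\det\bar\partial_{N_{C/X}}}\,, \tag{1.1}
$$

up to a universal constant. Silverstein and Witten [3] argued that these terms cancel in linear sigma models; see also [4]. Beasley and Witten [1] traced the cancellation to a residue theorem, and extended it to half-linear models, in which $E$ is restricted from a toric ambient space. Bertolini and Plesser [6] later isolated the compactness condition that the argument for linear models requires.

These results give $W=0$ on a sublocus of the moduli space, where all of the data descend from the ambient space. A supersymmetric vacuum requires $dW=0$ in every direction, and in general $H^1(X,\mathrm{End}\,E)$ and $H^{1,1}(X)$ contain classes that do not descend. We call these *non-ambient*.

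Aspinwall and Plesser [7] stressed that non-ambient fields are unprotected. Working with tangent bundles, they found that such fields often, but not always, stay massless. Buchbinder and Ovrut [8] showed that non-ambient Kähler moduli can spoil the cancellation; see also [9]. Buchbinder, Lukas, Ovrut and Ruehle [10] found many nonzero sums by proving that the Pfaffians are linearly independent. They treat polynomial moduli, require only that $c_2(TX)-c_2(E)$ be effective, and leave the relative coefficients of the Pfaffians undetermined. To our knowledge, no general statement about the non-ambient fields has been available.

We prove such a statement for the sum over lines. Let $X$ be a hypersurface in a fourfold $Y$, cut out by a section of the line bundle $N=K_Y^{-1}$ with $H^1(Y,N)=0$. Complete intersections reduce to this case. Let $\beta$ be the class of the lines, let $n=N\cdot\beta+1$, and let $I$ be the ideal generated by the non-ambient bundle and Kähler fields. Our main result is

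$$
W=\sum_{C\subset X}w_C\ \in\ I^{\,n}. \tag{1.2}
$$

The theorem of [1] for lines is the statement $W\in I$. By (1.2), the lines generate no tadpoles for these fields if $n\ge2$, no masses if $n\geq3$, and no Yukawa couplings if $n\ge 4$. On the quintic, the first possible coupling involves six non-ambient fields, however many ambient fields accompany them. We also show by example that the exponent $n$ cannot be raised.

Our physical input is (1.1), in the precise form given in Section 2, and the rest is a mathematical derivation. We treat only compact families of smooth curves, such as the lines, and make no claim about higher degrees. The equation of $X$ is arbitrary but is held fixed.

### 1.1 A Sketch of the Argument

On a line in $Y$, the equation $F$ of $X$ becomes a polynomial with $n$ coefficients. Correspondingly, the left-moving fermion $\chi$ that imposes $F=0$ has $n$ zero-modes. The sum in [1] vanishes because nothing absorbs them.

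Now let $a$ be a first-order deformation of $E$ on $X$. We can extend it to a form $\tilde a$ on $Y$ that is closed up to a multiple of $F$,

$$
\bar\partial\tilde a=-F\phi . \tag{1.3}
$$

The class of $\phi$ is the obstruction to $a$ being ambient. Supersymmetry takes $\chi$ to $F$, so the invariant vertex operator is $\tilde a+\chi\phi$. Each non-ambient vertex therefore absorbs at most one zero-mode, and $n$ vertices are needed.

Two points must be settled to turn this count into a proof. The fermion determinant is anomalous, so it is supersymmetric only in combination with the $B$-field. Also, the $B$-field has a component $\chi\,d\chi$, which can absorb two zero-modes at once.

The forms $\phi$ in (1.3) were used in [11] to derive selection rules for classical Yukawa couplings, and those rules were extended in [12]. Our theorem is an instanton counterpart of them.

### 1.2 The Plan of the Paper

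In Section 2 we recall the residue formula and define $w_C$ for a general deformation. In Section 3 we prove (1.2) and apply it to extension bundles and monads. In Section 4 we compute two sums that do not vanish.

## 2. Residues and Determinants

### 2.1 The Sum over Lines

Let $Y$ be a smooth projective fourfold, and let $X$ be the smooth zero locus of $F\in H^0(Y,N)$, where $N=K_Y^{-1}$. By a family of *lines* we mean a compact complex manifold $M$ of smooth rational curves $C\subset Y$ in a class $\beta$, such that

$$
N\cdot\beta\ge0,\qquad H^1(C,N_{C/Y})=0,\qquad T_CM=H^0(C,N_{C/Y}).
$$

By Riemann-Roch, $\dim M=n=N\cdot\beta+1$. We write $\pi:U\to M$ for the universal curve and $\mathrm{ev}:U\to Y$ for the evaluation map.

The bundle $V=\pi_*\mathrm{ev}^*N$ has rank $n$. The equation $F$ defines a section $s$ of $V$ whose zeroes are the lines in $X$, and we assume that these zeroes are non-degenerate. The map $ds:T_CM\to V_C$ computes the cohomology of $N_{C/X}$. So the bosonic determinant in (1.1) is $\det ds$, an element of $K_M\otimes\det V$.

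Let $E$ be a holomorphic bundle on $Y$ of degree zero on the lines. The spaces

$$
\lambda_C=\det H^1(C,E(-1))\otimes\det H^0(C,E(-1))^*
$$

form a line bundle $\lambda$ on $M$. Its canonical section $\theta$ is the Pfaffian of the real bundle $E\oplus E^*$. Anomaly cancellation in the ambient model is an isomorphism

$$
\lambda\cong K_M\otimes\det V, \tag{2.1}
$$

which we assume and fix. Dropping the common exponential factor, (1.1) becomes $w_C=\theta/\det ds$.

*Complete intersections*

Let $X$ be a general complete intersection of sections of globally generated line bundles $N_j$ in a product $P$ of projective spaces or Grassmannians. Let $\beta$ be the class of a line in one factor. Suppose that $E$ is a bundle on $P$ with $c_1(E)=0$ and

$$
\mathrm{ch}_2(E)=\mathrm{ch}_2(TP)-\sum_j\mathrm{ch}_2(N_j). \tag{2.2}
$$

This is the anomaly condition of the linear sigma model. By Grothendieck-Riemann-Roch, the two sides of (2.1), formed on the space of lines in $P$, have first Chern classes $-\pi_*\mathrm{ev}^*$ of the two sides of (2.2). That space is homogeneous and simply connected, so the isomorphism exists and is unique up to scale.

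Now take $Y$ to be the zero locus of all the equations but one, and let $N$ be the remaining line bundle. By Bertini's theorem, $Y$ and $M$ are smooth, and (2.1) descends to $M$ by adjunction. If $N$ is big on $Y$, then $H^1(Y,N)=0$ by Kawamata-Viehweg vanishing.

For the quintic and the intersections of degrees $(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$, we can take $n=6,5,4,4$ and $3$ respectively.

### 2.2 A Residue Formula

Give $V^*$ degree $-1$, and let $D=\bar\partial+\iota_s$ act on $\Omega^{0,*}(M,\wedge V^*)$. Suppose that

$$
\Theta=\sum_{p=0}^n\Theta_p,\qquad \Theta_p\in\Omega^{0,p}(M,\wedge^pV^*\otimes K_M\otimes\det V),\qquad D\Theta=0 .
$$

Then

$$
\sum_{s(C)=0}\frac{\Theta_0(C)}{\det ds(C)}=\nu_n\int_M\Theta_n , \tag{2.3}
$$

where $\nu_n$ is a nonzero constant depending only on $n$. This is the localization formula in Section 2.3 of [1]. It follows by inserting $e^{-tD\bar s}$ in the integral and comparing $t=0$ with $t\to\infty$.

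As also shown there, the formula has a version in which $V$ has smaller rank and $s$ vanishes transversally on a submanifold. The sum is then replaced by an integral over that submanifold.

Taking $\Theta=\theta$ in (2.3) gives the cancellation of [1]. For a deformed background, we will construct a $\Theta$ with higher components.

### 2.3 The Chiral Determinant

Let $\alpha$ be a $\mathfrak{gl}_r$-valued $(0,1)$-form on $C=\mathbb P^1$, and consider the operator $\bar\partial+\alpha$ on $\mathcal O(-1)^{\oplus r}$. Quillen [13] constructed a holomorphic frame $\sigma$ for the determinant line bundle of these operators. Thus $\theta=\Delta\,\sigma$, where $\Delta(\alpha)$ is an entire function with $\Delta(0)=1$. Its gauge variation is the standard chiral anomaly [13,14]:

$$
\delta\alpha=\bar\partial\epsilon+[\alpha,\epsilon]
\quad\Longrightarrow\quad
\delta\Delta=2\kappa\,\Delta\int_C\mathrm{tr}(\partial\epsilon\wedge\alpha). \tag{2.4}
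$$

Here $\kappa$ is a nonzero numerical constant, whose value we do not need.

The invertible operators form a single dense gauge orbit, so (2.4) determines $\Delta$. Hence $\Delta$ does not depend on the coordinate on $C$, and it is multiplicative on block-diagonal $\alpha$. It is also multiplicative on block-triangular $\alpha$, because constant gauge transformations scale the off-diagonal block to zero.

Now let $E$ be a holomorphic bundle of degree zero on $C$, with a connection $\nabla=\partial_E+\bar\partial$. In a smooth frame, write $\nabla=d+\Gamma+\alpha_0$, with $\Gamma$ of type $(1,0)$ and $\alpha_0$ of type $(0,1)$. For $a\in\Omega^{0,1}(C,\mathrm{End}\,E)$, we define

$$
\mathrm{Det}_C(a)=\Delta(\alpha_0+a)\,\exp\Big(-2\kappa\int_C\mathrm{tr}(\Gamma\wedge a)\Big)\,\sigma(\alpha_0)\ \in\ \lambda_C . \tag{2.5}
$$

This is independent of the frame. Under an infinitesimal change of frame, the logarithmic variations of the three factors are $2\kappa\int\mathrm{tr}(\partial\epsilon\wedge x)$, with $x=\alpha_0+a$, $-a$ and $-\alpha_0$ respectively. The last of these holds because $\theta$ is gauge-invariant. The three variations cancel, and the group of maps $C\to GL_r$ is connected.

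The function $\mathrm{Det}_C$ is the canonical section in a holomorphic trivialization that is the identity at $a=0$. So $\mathrm{Det}_C(0)=\theta$. If $h^0(E(-1))=k$, its Taylor series has no terms below order $k$, and the term of order $k$ is

$$
\det\big(a:H^0(C,E(-1))\to H^1(C,E(-1))\big). \tag{2.6}
$$

### 2.4 The Weight of a Deformed Instanton

Fix a connection $\nabla=\partial_E+\bar\partial$ on $E$ over $Y$, with curvature $R$. Let $A$ be a finite-dimensional local $\mathbb C$-algebra with maximal ideal $\mathfrak m$. The example to keep in mind is the ring of polynomials in the massless fields, modulo the classical constraints and truncated at any high order.

A *deformation* over $A$ is a pair of forms on $X$,

$$
a\in\Omega^{0,1}(\mathrm{End}\,E)\otimes\mathfrak m,\qquad b\in(\Omega^{1,1}\oplus\Omega^{0,2})\otimes\mathfrak m,
$$

that satisfies

$$
\bar\partial a+a\wedge a=0,\qquad
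db\equiv \mathrm{CS}(a):=\mathrm{tr}\big(2aR+a\nabla a+\tfrac23a^3\big). \tag{2.7}
$$

The symbol $\equiv$ means equality modulo forms of holomorphic degree at least two. These are the heterotic deformation equations at fixed complex structure; compare [15]. The form $b$ is the change in the complexified $B$-field, so its closed part contains every Kähler modulus of $X$. Matter fields in $H^1(X,E)$ and $H^1(X,E^*)$ are included by adding trivial summands to $E$.

The weight (1.1) and the instanton sum are now

$$
w_C(a,b)=\frac{\mathrm{Det}_C(a)\,\exp\big(\kappa\int_Cb\big)}{\det ds(C)},\qquad
W(a,b)=\sum_{C\subset X}w_C(a,b)\in A. \tag{2.8}
$$

The coefficient of $b$ is fixed by gauge invariance. Indeed, the equations (2.7) are preserved by

$$
\delta a=\bar\partial\epsilon+[a,\epsilon],\qquad \delta b=2\,\mathrm{tr}\,\epsilon(R+\partial_Ea)-\mathrm{tr}(a\wedge\delta a),
$$

while (2.4) gives $\delta\log\mathrm{Det}_C=-2\kappa\int_C\mathrm{tr}\,\epsilon(R+\partial_Ea)$. So $w_C$ is invariant. Similarly, a change $\partial_E\to\partial_E+\gamma$ is accompanied by $b\to b+2\,\mathrm{tr}(\gamma\wedge a)$, and this also leaves $w_C$ unchanged.

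## 3. A Residue Theorem for Non-Ambient Moduli

Let $I\subset\mathfrak m$ be an ideal. We call a deformation *ambient modulo $I$* if its reduction modulo $I$ is the restriction of a solution $(\tilde a,\tilde b)$ of (2.7) on $Y$. Every deformation is ambient modulo $\mathfrak m$.

**Theorem.** *Let $Y,X,M,E$ be as in Section 2.1, and let $(a,b)$ be a deformation that is ambient modulo $I$. If $H^1(Y,N)=0$, then*

$$
W(a,b)\in I^{\,n}. \tag{3.1}
$$

*Without this hypothesis, $W(a,b)\in I^{\lceil n/2\rceil}$.*

We first lift the deformation to $Y$, then construct a $D$-closed integrand on $M$, and finally count powers of $\chi$.

### 3.1 Lifting the Deformation

Let $\chi$ be an odd fibre coordinate on $N$, of degree $-1$. Its differential $d\chi$ is even, with total degree zero and holomorphic degree one. Let $\mathcal K$ be the algebra generated by $\chi$, $d\chi$ and the smooth forms on $Y$, modulo holomorphic degree at least two. It has the differential

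$$
\mathbf d=d+Q,\qquad Q\chi=F,\qquad Q\,d\chi=-dF .
$$

Let $\mathcal K_0$ be its quotient of holomorphic degree zero, with differential $\bar\partial+Q$.

We give $\chi$ and $d\chi$ *weight* one. Then $d$ preserves the weight and $Q$ lowers it by one. The weight is at most one in $\mathcal K_0$ and at most two in $\mathcal K$. The elements of weight two are $\chi\,d\chi\,\psi$, with $\psi\in\Omega^{0,*}(Y,N^{-2})$.

Setting $\chi=d\chi=0$ and restricting to $X$ defines a surjective map $\rho$ from $\mathcal K$ to the forms on $X$ modulo holomorphic degree at least two. This map is a quasi-isomorphism. To see this, note that each graded piece of $\mathcal K$ is the Dolbeault complex of a complex of holomorphic bundles. Near $X$ we can take $F$ as a coordinate, and $Q$ then cancels $\chi$ against $F$ and $d\chi$ against $dF$. Away from $X$, these complexes are exact. Hence $\ker\rho$ is acyclic. The same holds for $\mathcal K_0$ with coefficients in $\mathrm{End}\,E$.

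*The gauge field*

We construct $\mathbf a\in\mathcal K_0(\mathrm{End}\,E)\otimes\mathfrak m$, of degree one, such that

$$
\rho\,\mathbf a=a,\qquad \mathbf a=\tilde a\ \bmod I,\qquad (\bar\partial+Q)\mathbf a+\mathbf a^2=0. \tag{3.2}
$$

The argument is a standard one in deformation theory [16]. Since $\rho$ is surjective, we can satisfy the first two conditions. The error $o=(\bar\partial+Q)\mathbf a+\mathbf a^2$ then lies in $\ker\rho\otimes I$.

Suppose that $o\in\ker\rho\otimes\mathfrak m^jI$. The Bianchi identity $(\bar\partial+Q)o=-[\mathbf a,o]$ shows that $o$ is closed modulo $\mathfrak m^{j+1}I$. By acyclicity, $o=(\bar\partial+Q)u$ to that order, with $u\in\ker\rho\otimes\mathfrak m^jI$. Replacing $\mathbf a$ by $\mathbf a-u$ raises $j$ by one. The process ends because $\mathfrak m$ is nilpotent.

*The $B$-field*

Define $\mathrm{CS}(\mathbf a)\in\mathcal K\otimes\mathfrak m$ by the formula in (2.7), with $\nabla+Q$ in place of $\nabla$. Its differential is the difference of the traces of two squared curvatures. By (3.2), both curvatures have positive holomorphic degree. So $\mathrm{CS}(\mathbf a)$ is closed in $\mathcal K$.

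Choose $\mathbf b$ of degree two with $\rho\,\mathbf b=b$ and $\mathbf b=\tilde b$ modulo $I$. Then $\mathrm{CS}(\mathbf a)-\mathbf d\mathbf b$ is a closed element of $\ker\rho\otimes I$. We can therefore correct $\mathbf b$ by an element of $\ker\rho\otimes I$ to obtain

$$
\mathbf d\mathbf b=\mathrm{CS}(\mathbf a). \tag{3.3}
$$

At this stage, all components of $\mathbf a$ and $\mathbf b$ of positive weight have coefficients in $I$.

Let $\chi\,d\chi\,\psi$ be the weight-two part of $\mathbf b$, so that $\psi\in\Omega^{0,3}(Y,N^{-2})\otimes I$. The weight-two part of $\mathrm{CS}(\mathbf a)$ is quadratic in the weight-one part of $\mathbf a$, so it has coefficients in $I^2$. Thus (3.3) gives $\bar\partial\psi=0$ modulo $I^2$. By Serre duality,

$$
H^3(Y,N^{-2})=H^1(Y,N)^* .
$$

If this group vanishes, then $\psi=\bar\partial\psi'$ modulo $I^2$, where $\psi'$ has coefficients in $I$. Adding $\mathbf d(\chi\,d\chi\,\psi')$ to $\mathbf b$ moves the weight-two part into $I^2$, and it preserves all the other conditions. We conclude that if $H^1(Y,N)=0$, then

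$$
\text{the weight-}p\text{ components of }\mathbf a\text{ and }\mathbf b\text{ have coefficients in }I^p. \tag{3.4}
$$

### 3.2 A Supersymmetric Integrand

Consider the smooth forms on $U$ with values in $\wedge V^*$, modulo the ideal generated by the $(1,0)$-forms from $M$. This algebra has the differential $d+\iota_s$.

Let $v_j(z)$ be a local holomorphic frame of $V$, regarded as a basis of sections of $N$ along the line. Let $\chi_j$ be the dual frame. We pull $\mathcal K$ back to $U$ by the substitution

$$
\chi\ \longmapsto\ \chi(z)=\sum_{j=1}^n\chi_j\,v_j(z).
$$

This respects the differentials, since $\iota_s\chi(z)=\mathrm{ev}^*F$. It is well defined on $\mathcal K$, since only one holomorphic differential $dz$ survives. It takes weight $p$ to $\wedge^pV^*$.

Over a small ball in $M$, identify $U$ with a product, and write

$$
\mathbf a=a_C+c,
$$

where $a_C$ contains $d\bar z$ and $c$ does not. A change of the product structure shifts $d\bar z$ by a form from $M$, so $a_C$ is intrinsic. It is a $(0,1)$-form along $C$ with coefficients in $\bigoplus_p\Omega^{0,p}(M,\wedge^pV^*)\otimes\mathfrak m$. These coefficients are even and nilpotent, so $\mathrm{Det}_C(a_C)$ is defined by a finite Taylor expansion. We set

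$$
\Theta=\mathrm{Det}_C(a_C)\,\exp\Big(\kappa\int_C\mathbf b\Big). \tag{3.5}
$$

By (2.1), this is a globally defined form of the kind considered in Section 2.2. At a line in $X$, the component $\Theta_0$ is the numerator in (2.8).

*Proof that $D\Theta=0$*

The claim is local on $M$. We choose a smooth frame of $\mathrm{ev}^*E$ that is holomorphic along $M$. To obtain one, trivialize $E$ holomorphically on two discs covering $C$. For $m$ near $m_0\in M$, write the transition function as $g(m_0,z)\,e^{h(m,z)}$, and absorb the second factor using a cutoff function of $z$.

In this frame $\nabla=d+\Gamma+\alpha_0$, where $\Gamma$ is proportional to $dz$, $\alpha_0$ is proportional to $d\bar z$, and $D\alpha_0=0$. In particular, $\sigma(\alpha_0)$ is a holomorphic frame of $\lambda$. For the rest of this proof, $\partial$ and $\bar\partial$ act along $C$, and brackets are graded.

Put $\alpha=\alpha_0+a_C$. The $d\bar z$ component of (3.2) reads

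$$
D\alpha=-\bar\partial c-[\alpha,c]. \tag{3.6}
$$

So if $\zeta$ is an odd constant, $\zeta D$ acts on $\alpha$ as a gauge transformation with parameter $\epsilon=\zeta c$. Since $\Delta$ is holomorphic, the chain rule and (2.4) give

$$
D\Delta(\alpha)=-2\kappa\,\Delta(\alpha)\int_C\mathrm{tr}(\partial c\,\alpha). \tag{3.7}
$$

The background curvature is $R=\partial\alpha_0+\bar\partial\Gamma+[\alpha_0,\Gamma]+D\Gamma$. The $dz\,d\bar z$ component of $\mathrm{CS}(\mathbf a)$ is therefore

$$
2\,\mathrm{tr}\,c\big(\partial\alpha_0+\bar\partial\Gamma+[\alpha_0,\Gamma]\big)+2\,\mathrm{tr}(a_C\,D\Gamma)
+\mathrm{tr}\,c\big(\partial a_C+[\Gamma,a_C]\big)+\mathrm{tr}\,a_C\big(\partial c+[\Gamma,c]\big).
$$

We integrate by parts, and use the fact that $\mathrm{tr}(x[y,z])$ is totally symmetric for odd $x,y,z$. This gives

$$
\begin{aligned}
\int_C\mathrm{CS}(\mathbf a)&=2\int_C\mathrm{tr}\Big(\partial c\,\alpha+D\Gamma\,a_C+\Gamma\big(\bar\partial c+[\alpha,c]\big)\Big)\\
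&=2\int_C\mathrm{tr}(\partial c\,\alpha)+2D\int_C\mathrm{tr}(\Gamma a_C),
\end{aligned} \tag{3.8}
$$

where the second line uses (3.6). Comparing (3.7) and (3.8) with the definition (2.5), we find

$$
D\,\mathrm{Det}_C(a_C)=-\kappa\,\mathrm{Det}_C(a_C)\int_C\mathrm{CS}(\mathbf a).
$$

On the other hand, (3.3) and Stokes' theorem give $D\int_C\mathbf b=\int_C\mathrm{CS}(\mathbf a)$. The two contributions cancel, so $D\Theta=0$.

### 3.3 Counting Zero-Modes

The residue formula (2.3) now gives the exact expression

$$
W(a,b)=\nu_n\int_M\Theta_n . \tag{3.9}
$$

Expand (3.5) in the components of $\mathbf a$ and $\mathbf b$ of positive weight. Each term of $\Theta_n$ is multilinear in components whose weights add up to $n$. If $H^1(Y,N)=0$, then (3.4) shows that every such term lies in $I^n$.

Without that hypothesis, each component of positive weight still lies in $I$ and has weight at most two. So each term contains at least $\lceil n/2\rceil$ of them. This completes the proof of the theorem.

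*Stability*

Assume $H^1(Y,N)=0$, and take $I=\mathfrak m$. Then $W$ has no term of degree less than $n$ in the bundle and Kähler fields. The undeformed sum also vanishes for every $F$. So for $n\geq2$, the lines contribute nothing to $dW$ along any bundle, Kähler or polynomial complex structure modulus.

*Kähler moduli*

Under the same hypothesis, take $a=0$ and $b=t\eta$, where $\eta$ is any closed $(1,1)$-form on $X$. The theorem gives

$$
\sum_{C\subset X}w_C\,\Big(\int_C\eta\Big)^j=0,\qquad j=0,\dots,n-1. \tag{3.10}
$$

Suppose that the lines fall into at most $n$ real homology classes of $X$. We can choose $\eta$ to take distinct values on these classes. Then (3.10) is a Vandermonde system, and the sum vanishes in each class separately. Thus the mechanism of [8] can operate here only if $\beta$ splits into more than $n$ classes.

### 3.4 Extension Bundles

For extension bundles, the selection rule becomes an exact statement. Let $E=E'\oplus E''$ on $Y$, with a block-diagonal connection, and let $k=c_1(E'')\cdot\beta$. An arbitrary class $a\in H^1(X,\mathrm{Hom}(E'',E'))$ defines a bundle

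$$
0\to E'\to E_a\to E''\to0
$$

on $X$, which need not extend to $Y$. Since $a$ is strictly triangular, $a\wedge a=0$ and $\mathrm{CS}(a)=0$. So we may take $b=0$.

The automorphism $\mathrm{diag}(\tau,1)$ of $E$ sends $a$ to $\tau a$, and it acts on $\lambda_C$ by $\tau^k$. Hence the entire function $\mathrm{Det}_C(a)$ is a homogeneous polynomial of degree $k$, and it vanishes if $k<0$. In particular, $a$ need not be infinitesimal.

We lift $a$ to $\mathbf a=\tilde a+\chi\phi$ as in (1.3), with $\mathbf b=0$. Then $\Theta$ has weight at most $k$, and (3.9) gives

$$
W(a)=0\quad\text{if }k<n,\qquad\qquad
W(a)=\nu_n\int_M\mathrm{Det}_C\big((\chi\phi)_C\big)\quad\text{if }k=n. \tag{3.11}
$$

On the quintic, for instance, the sum vanishes for every such extension with $c_1(E'')\le5H$, whatever the extension class.

### 3.5 Monads

The bundles of linear sigma models are often singular away from $X$. Let $J:E_0\to E_1$ be a map of bundles on $Y$ that is surjective along $X$, and let $E=\ker J|_X$. Assume that $E_0-E_1$ has degree zero on the lines and satisfies (2.1). Assume also that $E_1$ is globally generated and that $H^2(X,E)=0$. The last condition follows from Kodaira vanishing when $E_0$ and $E_1$ are sums of ample line bundles.

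We claim that the theorem, with $I=\mathfrak m$, holds for every deformation of $E$. Choose $l$ generating sections of $E_1$, and define

$$
\widehat E=\ker\big(E_0\oplus\mathcal O^{l}\to E_1\big).
$$

This is a vector bundle on all of $Y$. It has the same determinant line as $E_0-E_1$, because $\mathcal O(-1)$ has no cohomology. On $X$, it is an extension of $\mathcal O^l$ by $E$, represented by some $(0,1)$-form $e$.

Given a deformation $(a,b)$ of $E$, we solve $(\bar\partial+a)(e+e')=0$ order by order for $e'$ with coefficients in $\mathfrak m$. The obstructions lie in $H^2(X,E)^{\oplus l}=0$. Then

$$
\hat a=\begin{pmatrix}a&e'\\0&0\end{pmatrix}
$$

is an integrable deformation of $\widehat E|_X$.

Choose the $(1,0)$-connection on $\widehat E$ to restrict to $\mathrm{diag}(\partial_E,\partial)$ on $X$. By triangularity, $\mathrm{CS}(\hat a)=\mathrm{CS}(a)$ and $\mathrm{Det}_C(\hat a)=\mathrm{Det}_C(a)$. Hence $W(a,b)=W(\hat a,b)$, and the claim follows from the theorem for $\widehat E$.

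## 4. Non-Vanishing Instanton Sums

### 4.1 The Tetraquadric

We now show that the exponent in (3.1) is optimal. Let $Y=(\mathbb P^1)^4$, with hyperplane classes $H_0,\dots,H_3$, and let $X$ be a general hypersurface of degree $(2,2,2,2)$. Take the lines to be the copies of the zeroth factor. Then $M=(\mathbb P^1)^3$ and $V=\mathcal O(2,2,2)^{\oplus3}$. So $n=3$, and $X$ contains 48 of these lines.

For $\{i,j,k\}=\{1,2,3\}$, define

$$
L_i=\mathcal O(H_0-H_j-H_k),\qquad L_i'=\mathcal O(2H_i-H_j-H_k),
$$

and set

$$
E=\bigoplus_{i=1}^3\big(L_i^{-1}\oplus L_i\big)\ \oplus\ \bigoplus_{i=1}^3\big(L_i'^{-1}\oplus L_i'\big). \tag{4.1}
$$

Write $h_1=H_1+H_2+H_3$ and $h_2=H_1H_2+H_1H_3+H_2H_3$. The two sums in (4.1) contribute $-4H_0h_1+2h_2$ and $-6h_2$ to $\mathrm{ch}_2(E)$. Their total is

$$
-4H_0h_1-4h_2=\mathrm{ch}_2(TY)-\mathrm{ch}_2(N).
$$

So the anomaly cancels on $Y$, with no five-branes.

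We deform the first three summands into extensions

$$
0\to L_i^{-1}\to E_i\to L_i\to0,\qquad a_i\in H^1(X,L_i^{-2}).
$$

The structure group lies in $SU(2)^6$, which embeds in either heterotic gauge group. The obstruction to $a_i$ being ambient lies in

$$
H^2(Y,L_i^{-2}\otimes N^{-1})=H^2\big(Y,\mathcal O(-4H_0-2H_i)\big)\cong H^1(\mathbb P^1,\mathcal O(-4))\cong\mathbb C^3 .
$$

We call this obstruction $\xi_i$. Every value of $\xi_i$ occurs, since $H^2(Y,L_i^{-2})=0$.

*Polystability*

Take the Kähler class $\omega=tH_0+h_1$. On $X$, the product of any three distinct hyperplane classes is 2. Therefore

$$
c_1(L_i')\cdot\omega^2=0,\qquad c_1(L_i)\cdot\omega^2=4-16t .
$$

At $t=1/4$, the split bundle (4.1) is polystable.

Now let $2/9<t<1/4$, so that $0<4-16t<2t$, and suppose that $a_i\ne0$. A line bundle mapping nontrivially to $E_i$ either maps to $L_i^{-1}$, which has negative slope, or equals $L_i(-S)$ for a nonzero effective divisor $S$. The intersection numbers $S\cdot H_p\cdot H_q$ are non-negative integers, not all zero. Hence $S\cdot\omega^2\ge2t$, and $L_i(-S)$ also has negative slope. So each $E_i$ is stable, and the full bundle is polystable. In this range, the 48 lines are the curves of least area in $X$.

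*The sum*

We apply (3.11) with $E'=\bigoplus L_i^{-1}$, so that $k=3=n$. By homogeneity, $\mathrm{Det}_C$ equals its lowest term (2.6). This is the determinant of a diagonal $3\times3$ matrix, so

$$
\Theta_3=\pm\prod_{i=1}^3\int_C\chi\phi_i .
$$

We may choose any representative for the class of $\phi_i$, since a change of representative alters $\mathbf a$ by an exact term that vanishes on $X$. Take $\phi_i=u_i\wedge u_i'$. Here $u_i$ represents $\xi_i$ on the zeroth factor, and $u_i'$ generates $H^1(\mathcal O(-2))$ on the $i$-th factor.

By Serre duality, $\xi_i$ is a linear functional on $H^0(\mathbb P^1,\mathcal O(2))$, and

$$
\int_C\chi\phi_i=\pm\Big(\sum_j\xi_i(v_j)\,\chi_j\Big)\,u_i' .
$$

The product of the three linear forms in the $\chi_j$ is a determinant, and $\int_Mu_1'u_2'u_3'\neq0$. Hence

$$
\sum_{C=1}^{48}w_C=\mathrm{const}\cdot\det(\xi_1,\xi_2,\xi_3),\qquad \mathrm{const}\ne0. \tag{4.2}
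$$

The constant does not depend on $F$ or on the ambient parts of the $a_i$.

At the split point, (4.2) is an instanton-induced cubic coupling of non-ambient singlets. It lies in $I^3$ but not in $I^4$, so (3.1) is sharp. Away from the split point, it is a nonzero leading instanton sum for an anomaly-free polystable bundle, on a threefold all of whose Kähler classes are ambient.

### 4.2 Point-Like Instantons on the Quintic

Finally, we show that anomaly cancellation alone does not force the lines on the quintic to cancel. A general quintic contains a smooth conic $x_0=x_1=q=0$ [17]. Its equation then takes the form

$$
F=x_0J_0+x_1J_1+qJ_2,
$$

where $J_0,J_1,J_2$ have degrees $4,4,3$. With $e=(x_0,x_1,q)$, we obtain a complex on $X$,

$$
\mathcal O(1)\xrightarrow{\ e\ }\mathcal O(2)^{\oplus2}\oplus\mathcal O(3)\xrightarrow{\ J\ }\mathcal O(6). \tag{4.3}
$$

It has $c_1=0$ and $\mathrm{ch}_2=-10H^2$, so it satisfies (2.2). Away from the conic and from the degree 48 curve $J=0$, it is quasi-isomorphic to the trivial line bundle. It thus describes point-like instantons on these two curves. As for a monad, we take its Pfaffian to be the determinant of the induced complex of cohomology groups.

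Here $M=G(2,5)$ and $V=\mathrm{Sym}^5S^*$, where $S$ is the tautological bundle. Twisting (4.3) by $\mathcal O(-1)$ and taking sections along each line gives

$$
\mathcal O\xrightarrow{\ e\ }\mathcal P\xrightarrow{\ J\ }V,\qquad
\mathcal P=S^*\oplus S^*\oplus T,\qquad T=\mathrm{Sym}^2S^*,
$$

with $Je=s$ and $\det\mathcal P=K_M^{-1}$. The section $e$ is nowhere zero, because the conic contains no line. At a zero of $s$, the Pfaffian is

$$
\det(J:\mathcal P/e\to V)\in K_M\otimes\det V .
$$

The Koszul complex of $e$ is exact. So there are forms $\Xi_p\in\Omega^{0,p}(\wedge^{6-p}\mathcal P\otimes K_M)$ whose sum satisfies

$$
(\bar\partial+e\wedge)\,\Xi=1\in\wedge^7\mathcal P\otimes K_M=\mathcal O .
$$

Since $\wedge^7V=0$, the form $\Theta=J\Xi$ is annihilated by $\bar\partial+s\wedge$. Under the identification $\wedge^{6-p}V=\wedge^pV^*\otimes\det V$, this operator becomes $D$, up to signs. The component $\Theta_0$ restricts to the Pfaffian, and $\Theta_6=\Xi_6$. So by (2.3), $W$ is a nonzero multiple of $\int_M\Xi_6$.

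To evaluate this integral, apply the residue formula for the section $(x_0,x_1)$ of $S^*\oplus S^*$ to the part of $\Xi$ that contains no factor of $T$. This section vanishes transversally on $G(2,3)=\mathbb P^2$. The integral is therefore a nonzero multiple of $\int_{\mathbb P^2}\Xi_2'$, where

$$
(\bar\partial+q\wedge)\,\Xi'=1,\qquad \Xi'_p\in\Omega^{0,p}\big(\mathbb P^2,\wedge^{2-p}T\otimes\mathcal O(-3)\big),
$$

and $\Xi'$ is the part of $\Xi$ of top degree in $S^*\oplus S^*$.

By Bott's theorem, the only cohomology groups of $T(-3)$ and $\wedge^2T(-3)=T^*$ are their first cohomology groups. These are mutually dual three-dimensional irreducible representations of $SL_3$. The map

$$
q\wedge:\ H^1(T(-3))\to H^1(T^*) \tag{4.4}
$$

depends linearly and equivariantly on $q$, so it is a multiple of the bilinear form $q$.

The multiple is not zero. Indeed, the Koszul complex of $q$ is exact, and the only other group against which $H^1(T(-3))$ could cancel in its spectral sequence is the one-dimensional $H^0(\mathcal O)$. Since the conic is smooth, (4.4) is therefore an isomorphism.

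Now suppose that $\int\Xi_2'=0$. By adding an exact term to $\Xi'$, we can set $\Xi_2'=0$. Then $\Xi_1'$ defines a class in the kernel of (4.4), so we can also set $\Xi_1'=0$. This leaves a holomorphic section $\Xi_0'$ of $T^*$ with $q\wedge\Xi_0'=1$, which is impossible because $H^0(T^*)=0$. We conclude that, for the complex (4.3),

$$
\sum_{C=1}^{2875}w_C\neq0 . \tag{4.5}
$$

We do not know whether a stable vector bundle on the quintic can have a nonzero sum over lines. By (3.1), the first coupling that could produce one near a half-linear background contains six non-ambient fields.
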